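\documentclass[12pt,reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\tA}{\widetilde{\mathscr A}}
\newcommand{\tB}{\widetilde{\mathscr B}}
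\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Ortho-isomorphisms of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $\sA$ and $\sB$ are $C^*$-algebras.
An ortho-isomorphism from $\sA$ onto $\sB$ is a bijection preserving the relation $a^*b=0$ in both directions.
Assuming neither additivity nor continuity, we describe all such maps when $\sA$ has no nonzero $2$-subhomogeneous ideal.
They are implemented by real-linear *-isomorphisms between the maximal symmetric algebras of quotients and, in the separable case, between essential hereditary subalgebras.
We also describe all isomorphisms between the annihilator lattices.
These results carry theorems of Dye, von Neumann, and Mori over to algebras that may have no projections.
It follows that orthogonality determines a separable simple $C^*$-algebra up to stable isomorphism or anti-isomorphism.
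For unital classifiable algebras, it retains exactly the $K$-groups, the traces, and their pairing, and forgets the class of the unit.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the theory of preservers is that orthogonality alone remembers algebraic structure.
Sharpening Wigner's theorem, Uhlhorn \cite{Uhl} proved that a bijection on the lines of a Hilbert space of dimension at least three comes from a unitary or an anti-unitary operator as soon as it preserves orthogonality in both directions.
Dye \cite{Dye} obtained the corresponding theorem for the projections of a von Neumann algebra with no type $\mathrm I_2$ part, and Hamhalter \cite{Ham} extended it to $AW^*$-algebras.
There is a parallel theory for maps that preserve only the order.
Building on the work of von Neumann \cite{vN}, Mori \cite{Mor20} showed that, in the absence of types $\mathrm I_1$ and $\mathrm I_2$, isomorphisms of projection lattices come from ring isomorphisms between algebras of locally measurable operators.
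These ring isomorphisms were determined in \cite{AK,Mor20,Mor23}.
All of these results depend on a large supply of projections, whereas a simple $C^*$-algebra may have no nontrivial ones.
Recently, Ma and Shi \cite{MS} studied the relation $a^*b=0$ on the whole algebra, which is meaningful in any $C^*$-algebra.
For von Neumann algebras without abelian part, they determined the bijections that preserve this relation in both directions and are additive on orthogonal pairs.
They asked in \cite[Question 1.4]{MS} what happens for UHF algebras.
Here we treat the underlying problem for general $C^*$-algebras, with no additivity assumption.

Let $\sA$ and $\sB$ be $C^*$-algebras, not necessarily unital.
As in \cite{MS}, we write $a\perp b$ if $a^*b=0$, and call a bijection $\varphi\colon\sA\to\sB$ an \emph{ortho-isomorphism} if it preserves $\perp$ in both directions.
The substitute for the projection lattice is the lattice $\sL(\sA)$ of right annihilators $r_{\sA}(T)=\{x\in\sA\colon Tx=0\}$, $T\subseteq\sA$, which was studied by Bice \cite{Bic}.
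The substitute for the algebra of locally measurable operators turns out to be the maximal symmetric algebra of quotients $Q^s(\sA)$, which was studied by Ara and Mathieu \cite{AM}.
A closed two-sided ideal is \emph{$2$-subhomogeneous} if all its irreducible representations have dimension at most two.
A von Neumann algebra has no nonzero ideal of this kind exactly when it has no summand of type $\mathrm I_1$ or $\mathrm I_2$.
Our first result is proved as Theorem~\ref{thm main1}.

\begin{theorem}\label{main1}
Suppose $\sA$ and $\sB$ are $C^*$-algebras such that $\sA$ has no nonzero $2$-subhomogeneous ideal.
\begin{enumerate}
\item[(i)] The formula $\theta(r_{\sA}(a))=r_{\sB}(\Phi(a))$, $a\in\sA$, defines a one-to-one correspondence between lattice isomorphisms $\theta\colon\sL(\sA)\to\sL(\sB)$ and ring isomorphisms $\Phi\colon Q^s(\sA)\to Q^s(\sB)$.
\item[(ii)] A bijection $\varphi\colon\sA\to\sB$ is an ortho-isomorphism if and only if there is a direct sum $\Phi\colon Q^s(\sA)\to Q^s(\sB)$ of a *-isomorphism and a conjugate *-isomorphism such that
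\begin{equation}\label{equ main1}
  \varphi(a)\perp b\iff\Phi(a)\perp b\qquad(a\in\sA,\ b\in\sB).
\end{equation}
The map $\Phi$ is uniquely determined by $\varphi$.
\end{enumerate}
\end{theorem}

Formula \eqref{equ main1} is the $C^*$-algebraic way of saying that $\varphi(a)$ and $\Phi(a)$ have the same range projection.
Nothing more can be said about $\varphi(a)$, since elements with the same range may be permuted at will.
Unlike in Dye's theorem, $\Phi$ need not map $\sA$ onto $\sB$, even for UHF algebras (Example~\ref{eg exotic}).
For separable algebras, however, it does match large parts of them.
A hereditary $C^*$-subalgebra is \emph{essential} if it has nonzero intersection with every nonzero right ideal.
The following is our main result (see Theorem~\ref{thm main2}).

\begin{theorem}\label{main2}
Suppose $\sA$ and $\sB$ are separable $C^*$-algebras such that $\sA$ has no nonzero $2$-subhomogeneous ideal.
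A bijection $\varphi\colon\sA\to\sB$ is an ortho-isomorphism if and only if there are essential hereditary subalgebras $\sA_0\subseteq\sA$, $\sB_0\subseteq\sB$ and a direct sum $\Phi\colon\sA_0\to\sB_0$ of a *-isomorphism and a conjugate *-isomorphism such that
\begin{equation}\label{equ main2}
  a\perp x\iff\varphi(a)\perp\Phi(x)\qquad(a\in\sA,\ x\in\sA_0).
\end{equation}
Every such triple $(\sA_0,\sB_0,\Phi)$ arises from an ortho-isomorphism.
\end{theorem}

Thus ortho-isomorphism resembles birational equivalence.
For instance, if $n\geqslant3$ and $X,Y$ are compact metric spaces, then $C(X,M_n)$ and $C(Y,M_n)$ are ortho-isomorphic if and only if $X$ and $Y$ have homeomorphic dense open subsets.
For simple unital algebras, the order on annihilators already carries all the information, and we obtain a classification (see Theorem~\ref{thm main3}).

\begin{theorem}\label{main3}
For separable simple unital $C^*$-algebras $\sA$ and $\sB$, the following are equivalent.
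\begin{enumerate}
\item[(a)] $\sA$ and $\sB$ are ortho-isomorphic.
\item[(b)] The lattices $\sL(\sA)$ and $\sL(\sB)$ are isomorphic.
\item[(c)] $\sA$ and $\sB$ have essential hereditary subalgebras that are *-isomorphic or conjugate *-isomorphic.
\end{enumerate}
These conditions imply the next one.
\begin{enumerate}
\item[(d)] $\sB$ is *-isomorphic or conjugate *-isomorphic to $pM_n(\sA)p$ for some $n$ and some projection $p$ such that $(\Tr\otimes\tau)(p)=1$ for every tracial state $\tau$ of $\sA$.
\end{enumerate}
All four conditions are equivalent if $\sA$ is purely infinite, or if $\sA$ has stable rank one and strict comparison with respect to its tracial states.
\end{theorem}

Condition (b) holds, in particular, whenever some bijection preserves the relation $ab=0$ in both directions.
The theorem shows that ortho-isomorphic UHF algebras are isomorphic, while the non-isomorphic algebras $\mathcal O_3$ and $M_2(\mathcal O_3)$ are ortho-isomorphic.
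A complete invariant for classifiable algebras is given in Corollary~\ref{cor classifiable}.

Ideals of both low dimensions have to be excluded in Theorem~\ref{main2}, as the next example shows with the help of Lemma~\ref{lem theta}.

\begin{example}
Every permutation of the lines in $\mathbb C^2$ that commutes with orthocomplementation comes from an ortho-isomorphism of $M_2$, and most of these permutations are discontinuous.
Next, the interval $[0,1]$ and the Cantor set $K$ have isomorphic Boolean algebras of regular open sets.
Hence $C[0,1]$ and $C(K)$ are ortho-isomorphic, although no nonempty open subsets of $[0,1]$ and $K$ are homeomorphic.
\end{example}

Separability enters through a Baire category argument, and we do not know whether it can be avoided for simple algebras.

\begin{question}
Does {\rm(a)} imply {\rm(c)} in Theorem~\ref{main3} when $\sA$ and $\sB$ are not separable?
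\end{question}

Section~\ref{sec preliminaries} collects the facts on annihilators and rings of quotients that we need.
In Section~\ref{sec lattices}, we extend isomorphisms of annihilator lattices to modular lattices, where von Neumann's theory applies, and prove Theorem~\ref{main1}.
Section~\ref{sec separable} contains the proofs of Theorems~\ref{main2} and~\ref{main3}.

\section{Preliminaries}\label{sec preliminaries}

One-sided ideals are not assumed to be closed.
Two additive subgroups of a ring are said to \emph{meet} if their intersection is nonzero.
A right ideal is \emph{essential} if it meets every nonzero right ideal, and similarly for left ideals.
The essential hereditary subalgebras of a $C^*$-algebra $\sA$ are then exactly the algebras $J\cap J^*$, where $J$ is an essential closed right ideal.
We write $\tA$ for $\sA$ if $\sA$ is unital, and for its unitization otherwise.
A \emph{conjugate *-isomorphism} is a conjugate-linear ring isomorphism that preserves adjoints.

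For a subset $T$ of a ring containing $\sA$, let $r_{\sA}(T)$ and $l_{\sA}(T)$ be its right and left annihilators in $\sA$.

\begin{definition}
An \emph{annihilator} of $\sA$ is a set $r_{\sA}(T)$ with $T\subseteq\sA$.
The annihilators form a complete lattice $\sL(\sA)$, in which infima are intersections and
\begin{equation*}
  E\vee F=r_{\sA}\bigl(l_{\sA}(E)\cap l_{\sA}(F)\bigr).
\end{equation*}
We put $T^\perp=r_{\sA}(T^*)$, so that $E\mapsto E^\perp$ is an orthocomplementation of $\sL(\sA)$.
A \emph{lattice ortho-isomorphism} is a lattice isomorphism that commutes with $\perp$.
\end{definition}

\begin{lemma}\label{lem theta}
A bijection $\varphi\colon\sA\to\sB$ between $C^*$-algebras is an ortho-isomorphism if and only if there is a lattice ortho-isomorphism $\theta\colon\sL(\sA)\to\sL(\sB)$ with $\theta(a^\perp)=\varphi(a)^\perp$ for all $a\in\sA$.
The map $\theta$ is unique.
If $\sA$ and $\sB$ are separable, then every lattice ortho-isomorphism arises in this way.
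\end{lemma}

\begin{proof}
An ortho-isomorphism satisfies $\varphi(T^\perp)=\varphi(T)^\perp$, so we may take $\theta(E)=\varphi(E)$.
The converse holds because $a\perp a'$ means $a^{\perp\perp}\subseteq(a')^\perp$.
Every annihilator is an intersection of sets $a^\perp$, which gives uniqueness.

Let $\sA$ be separable and $E\ne\sA$ an annihilator.
Then $E^\perp=\overline{h\sA}$ for some $h\neq0$, and $E=(\lambda h)^\perp$ for all scalars $\lambda\ne0$.
Hence $\{a\colon a^\perp=E\}$ has the cardinality of the continuum, while $a^\perp=\sA$ only for $a=0$.
The same holds in $\sB$.
Given $\theta$, we can therefore map each set $\{a\colon a^\perp=E\}$ bijectively onto $\{b\colon b^\perp=\theta(E)\}$.
\end{proof}

For $e\in\sA$, the set $\Fix(e)=\{x\in\sA\colon ex=x\}$ is the right annihilator of $\{a-ae\colon a\in\sA\}$.
The following elementary lemma takes the place of spectral projections.

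\begin{lemma}\label{lem local}
Let $\sA$ be a $C^*$-algebra.
\begin{enumerate}
\item[(i)] If $0\ne x\in\sA$, there are $y\in\sA$ and nonzero $z,z'\in\sA$ with $yxz=z$ and $z'xy=z'$.
\item[(ii)] If $u,t\in\sA$ and $ut\ne0$, there are $e\in t\sA u$ and nonzero $w,w'\in\sA$ with $ew=w$ and $w'e=w'$.
\item[(iii)] Every nonzero right ideal of $\sA$ contains a nonzero annihilator.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), assume $\|x\|=1$ and take $f\in C_0(0,1]$ with $f(s)=1/s$ for $s\geqslant\frac12$.
Put $y=f(x^*x)x^*$, $z=(x^*x-\frac12)_+$, and $z'=(xx^*-\frac12)_+$.
For (ii), apply (i) to $x=ut$ and put $e=tyu$, $w=tz$, and $w'=z'u$.
For (iii), apply (ii) with $u=t^*$ and note that $\Fix(e)\subseteq t\sA$.
\end{proof}

The join of two annihilators is usually larger than their sum.
The next lemma, a refinement of the separativity of $\sL(\sA)$ proved in \cite{Bic}, says that the two agree after one annihilator is made smaller.

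\begin{lemma}\label{lem separation}
Let $K\in\sL(\sA)$ and $t\in\sA\setminus K$.
Then there is a nonzero annihilator $F\subseteq t\sA$ with $F\cap K=0$ and $F\vee K=F+K$.
\end{lemma}

\begin{proof}
Choose $u\in l_{\sA}(K)$ with $ut\ne0$, take $e$ from Lemma~\ref{lem local}(ii), and let $F=\Fix(e)$.
Then $0\neq F\subseteq t\sA$.
Since $eK=0$, we have $F\cap K=0$.
Let $x\in F\vee K$.
The element $e-e^2$ annihilates $F$ and $K$, hence also $x$, so $ex\in F$.
For every $c\in l_{\sA}(K)$, the element $c-ce$ annihilates $F$ and $K$, so $c(x-ex)=0$.
Thus $x-ex\in K$.
\end{proof}

\begin{lemma}\label{lem restriction}
If $\sA_0$ is an essential hereditary subalgebra of $\sA$, then $E\mapsto E\cap\sA_0$ is a lattice ortho-isomorphism from $\sL(\sA)$ onto $\sL(\sA_0)$.
\end{lemma}

\begin{proof}
Let $E\in\sL(\sA)$ and $y\notin E^\perp$.
By Lemma~\ref{lem separation}, $E$ contains a nonzero annihilator $F$ with $F\cap y^\perp=0$.
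Since $F$ meets $\sA_0$, we get $y\notin(E\cap\sA_0)^\perp$.
Hence $(E\cap\sA_0)^\perp=E^\perp$, and so
\begin{equation*}
  E=(E^\perp\cap\sA_0)^\perp=(E\cap\sA_0)^{\perp\perp}.
\end{equation*}
These identities show that $E\cap\sA_0\in\sL(\sA_0)$, and that the map is an order embedding which commutes with $\perp$.
It is onto because $r_{\sA_0}(T)=r_{\sA}(T)\cap\sA_0$.
\end{proof}

We also need a well-known consequence of Kadison's transitivity theorem.

\begin{lemma}\label{lem nilpotent}
A $C^*$-algebra with an irreducible representation of dimension at least $n\geqslant2$ contains an element $x$ with $x^n=0\ne x^{n-1}$.
\end{lemma}

\begin{proof}
Take orthonormal vectors $\xi_1,\dots,\xi_n$ in the representation space.
The algebra contains elements $h=h^*$ and $a$ with $h\xi_j=j\xi_j$ for all $j$ and $a\xi_j=\xi_{j+1}$ for $j<n$.
Let $e_1,\dots,e_n$ be mutually orthogonal positive functions of $h$ with $e_j\xi_j=\xi_j$.
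Then $x=\sum_{j<n}e_{j+1}ae_j$ satisfies $x^n=0$ and $x^{n-1}\xi_1=\xi_n$.
\end{proof}

We turn to rings of quotients.
For a von Neumann regular ring $R$, let $L(R)$ be its lattice of principal right ideals.
Suppose $\sA$ is unital.
If $x\neq0$, then $r_{\sA}(x)$ does not meet $x^*\sA$, so $\sA$ is a nonsingular ring.
Its maximal right ring of quotients $Q=Q^r(\sA)$ therefore has the following properties (see \cite[\S7 and \S13]{Lam}).
\begin{enumerate}
\item[(Q1)] $Q$ is a regular right self-injective ring containing $\sA$ as a unital subring. It is also the maximal right ring of quotients of every ring between $\sA$ and $Q$.
\item[(Q2)] For $q\in Q$ and an essential right ideal $J$ of $\sA$, the right ideal $\{a\in\sA\colon qa\in J\}$ is essential, and $qJ=0$ only if $q=0$. Every right module map $J\to\sA$ is left multiplication by an element of $Q$.
\item[(Q3)] Every right annihilator in $Q$ belongs to $L(Q)$. Each right ideal $I$ of $\sA$ lies in a smallest member $\widehat I$ of $L(Q)$, and $I$ meets every nonzero right $\sA$-submodule of $\widehat I$.
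\end{enumerate}
By (Q2), the center of $\sA$ is central in $Q$.
It also follows that, for $q_0,\dots,q_n\in Q$ with $q_0\ne0$,
\begin{equation}\label{equ dense}
  \text{there is $a\in\sA$ with $q_0a\ne0$ and $q_0a,\dots,q_na\in\sA$.}
\end{equation}
The \emph{maximal symmetric algebra of quotients} of $\sA$ is
\begin{equation*}
  Q^s(\sA)=\bigl\{q\in Q\colon\{a\in\sA\colon aq\in\sA\}\text{ is an essential left ideal}\bigr\}.
\end{equation*}
It is a subalgebra of $Q$, and the involution of $\sA$ extends to it by the rule $q^*a=(a^*q)^*$ whenever $a,a^*q\in\sA$; see \cite{Lan} and \cite[Section 4]{AM}.
Taking adjoints gives a left-handed version of \eqref{equ dense} for elements of $Q^s(\sA)$.
For nonunital $\sA$ we put $Q^s(\sA)=Q^s(\tA)$.
Both versions of \eqref{equ dense} remain valid, because $\sA$ is an essential ideal of $\tA$.

\begin{lemma}\label{lem induced}
Let $S=Q^s(\sA)$.
Then $X\mapsto X\cap\sA$ is a lattice ortho-isomorphism from the lattice of right annihilators of the *-ring $S$ onto $\sL(\sA)$.
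Consequently, each ring isomorphism $\Phi\colon Q^s(\sA)\to Q^s(\sB)$ induces a lattice isomorphism $\theta_\Phi\colon\sL(\sA)\to\sL(\sB)$ by
\begin{equation*}
  \theta_\Phi(r_{\sA}(T))=r_{\sB}(\Phi(T))\qquad(T\subseteq S).
\end{equation*}
\end{lemma}

\begin{proof}
For $T\subseteq S$, put $T'=\sA\cap\{at\colon a\in\sA,\ t\in T\}$.
The left-handed version of \eqref{equ dense} gives $r_S(T)=r_S(T')$, so the range of the map is $\sL(\sA)$.
Let $X$ be a right annihilator of $S$ and $q\in S$.
By \eqref{equ dense}, we have $q\in X$ if and only if $q\sA\cap\sA\subseteq X\cap\sA$.
For the same reason, $q^*X=0$ if and only if $q^*(X\cap\sA)=0$.
Hence the map is an order isomorphism commuting with $\perp$.
\end{proof}

For $q\in Q^s(\sA)$, let $\|q\|$ be the infimum of all $c\geqslant0$ for which there is an essential right ideal $J$ of $\tA$ with $qJ\subseteq\tA$ and $\|qa\|\leqslant c\|a\|$ on $J$.
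Let $Q^s_b(\sA)=\{q\colon\|q\|<\infty\}$.
The next lemma is essentially contained in \cite[Section 4]{AM}.

\begin{lemma}\label{lem norm}
$Q^s_b(\sA)$ is a *-algebra, and $\|\cdot\|$ is a $C^*$-norm on it which extends the norm of $\tA$.
\end{lemma}

\begin{proof}
Subadditivity and submultiplicativity follow from (Q2).
The identities $\|q^*a\|^2=\|a^*q(q^*a)\|$ and $\|qa\|^2=\|a^*(q^*qa)\|$ hold for $a$ in an essential right ideal.
They give $\|q^*\|\leqslant\|q\|$ and $\|q\|^2\leqslant\|q^*q\|$, so we have a $C^*$-seminorm.
Let $0\neq x\in\tA$, and take $y,z$ from Lemma~\ref{lem local}(i).
Every essential right ideal meets $z\tA$, so it contains a nonzero $a$ with $a=yxa$.
Hence the seminorm of $x$ is nonzero.
The seminorm is thus a $C^*$-norm on $\tA$ and agrees with the given norm.
By \eqref{equ dense}, it is a norm on $Q^s_b(\sA)$.
\end{proof}

Finally, we quote two results on regular rings.
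The first is von Neumann's uniqueness theorem \cite[Part II, Theorems 4.1 and 4.2]{vN}.
The second is part of the type theory in \cite[Chapter 10]{Goo}.

\begin{theorem}\label{thm vN}
Let $R$ and $R'$ be regular rings, where $R$ is a full $n\times n$ matrix ring with $n\geqslant3$.
Then every lattice isomorphism $L(R)\to L(R')$ is of the form $P\mapsto\Phi(P)$ for a unique ring isomorphism $\Phi\colon R\to R'$.
\end{theorem}

\begin{theorem}\label{thm types}
A regular right self-injective ring is the direct product of a purely infinite ring, a ring of type $\mathrm{II}_f$, and rings $M_n(R_n)$ for $n\geqslant1$, where each $R_n$ embeds in a product of division rings.
The first two factors are full $3\times3$ matrix rings.
Any of the factors may be zero.
\end{theorem}

\section{Isomorphisms of annihilator lattices}\label{sec lattices}

Until the end of Proposition~\ref{prop symmetric}, the $C^*$-algebras $\sA$ and $\sB$ are unital, $Q=Q^r(\sA)$, $Q'=Q^r(\sB)$, and $\theta\colon\sL(\sA)\to\sL(\sB)$ is a lattice isomorphism.
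Like Dye \cite{Dye} and Mori \cite{Mor20}, we rely on von Neumann's coordinatization theory.
Its connection with maximal rings of quotients was studied for finite Baer *-rings by Handelman \cite{Han}.
Since $\sL(\sA)$ need not even be orthomodular \cite{Bic}, our first task is to extend $\theta$ to the larger, modular lattice $L(Q)$.

\begin{lemma}\label{lem criterion}
A right $\sA$-submodule $X$ of $Q$ is contained in $P\in L(Q)$ if and only if every nonzero $E\in\sL(\sA)$ contained in $X$ meets $P$.
In particular, $\widehat{r_{\sA}(T)}=r_Q(T)$ for every $T\subseteq Q$.
\end{lemma}

\begin{proof}
Write $P=eQ$ with $e=e^2$, and suppose $(1-e)x\ne0$ for some $x\in X$.
By \eqref{equ dense}, we may assume that $x$ and $(1-e)x$ lie in $\sA$.
Choose $y,z\in\sA$ with $y(1-e)xz=z\ne0$.
Then the nonzero right ideal $xz\sA\subseteq X$ does not meet $P$, and it contains a nonzero annihilator.
The other implication is trivial.
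For the last assertion, take $X=r_Q(T)$ and $P=\widehat{r_{\sA}(T)}$, and use (Q3).
\end{proof}

The key observation is that $\theta$ detects algebraic sums, although they need not belong to the lattice.

\begin{lemma}\label{lem sums}
Let $E,F_1,\dots,F_n\in\sL(\sA)$.
If $E$ meets $F_1+\dots+F_n$, then $\theta(E)$ meets $\theta(F_1)+\dots+\theta(F_n)$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear.
Let $n\geqslant2$, and take $0\ne x=f+g\in E$ with $f\in F_1$ and $g\in F_2+\dots+F_n$.

Suppose $n=2$.
If $f\in F_2$, then $E$ meets $F_2$ and we are done.
Otherwise, Lemma~\ref{lem separation} gives a nonzero annihilator $F\subseteq f\sA$ with $F\cap F_2=0$.
Since $\theta(F)\not\subseteq\theta(F_2)$, the same lemma applied in $\sB$ gives a nonzero annihilator $F'\subseteq F$ with
\begin{equation*}
  \theta(F'\vee F_2)=\theta(F')+\theta(F_2)\subseteq\theta(F_1)+\theta(F_2).
\end{equation*}
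Choose $a\in\sA$ with $0\ne fa\in F'$.
Then $xa=fa+ga$ is nonzero, because $F'\cap F_2=0$.
Thus $E$ meets $F'\vee F_2$, and so $\theta(E)$ meets $\theta(F'\vee F_2)$.

For $n\geqslant3$ we use induction.
Choose $y,z$ with $yxz=z\ne0$.
If $gz=0$, then $0\neq xz\in E\cap F_1$ and we are done.
Otherwise, take a nonzero annihilator $G\subseteq gz\sA$ and $a\in\sA$ with $0\ne gza\in G$.
Since $yxza=za\ne0$, the element $xza$ shows that $E$ meets $F_1+G$.
Hence $\theta(E)$ meets $\theta(F_1)+\theta(G)$.
Put $I=\theta(F_1)+\dots+\theta(F_n)$.
As $G\subseteq F_2+\dots+F_n$, the induction hypothesis implies that every nonzero annihilator contained in $\theta(G)$ meets $I$.
So $\theta(G)\subseteq\widehat I$ by Lemma~\ref{lem criterion}.
Therefore $\theta(E)$ meets $\widehat I$, and it meets $I$ by (Q3).
\end{proof}

\begin{lemma}\label{lem product}
If $\sA$ has no nonzero $2$-subhomogeneous ideal, then $Q$ is a direct product of full matrix rings of sizes at least three.
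\end{lemma}

\begin{proof}
Let $c$ be the identity of the factor $M_1(R_1)\times M_2(R_2)$ of $Q$ in Theorem~\ref{thm types}, and let $J=cQ\cap\sA$.
By \eqref{equ dense}, the two-sided ideal $J$ is the left annihilator of $(1-c)Q\cap\sA$, so it is closed.
Every nilpotent element of $cQ$ has square zero.
By Lemma~\ref{lem nilpotent}, $J$ is $2$-subhomogeneous.
Hence $J=0$, and $c=0$ by \eqref{equ dense}.
\end{proof}

\begin{proposition}\label{prop right}
If $\sA$ has no nonzero $2$-subhomogeneous ideal, then there is a unique ring isomorphism $\Phi\colon Q\to Q'$ with $\Phi(\widehat E)=\widehat{\theta(E)}$ for all $E\in\sL(\sA)$.
\end{proposition}

\begin{proof}
For $P\in L(Q)$, let $I_P$ be the sum of all $\theta(F)$ with $F\in\sL(\sA)$ and $F\subseteq P$, and put $\Theta(P)=\widehat{I_P}\in L(Q')$.
Let $E\in\sL(\sA)$.
If $E$ meets $P$, then $E\cap P$ contains a nonzero annihilator, so $\theta(E)$ meets $\Theta(P)$.
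Conversely, if $\theta(E)$ meets $\Theta(P)$, then it meets $I_P$, and Lemma~\ref{lem sums} for $\theta^{-1}$ shows that $E$ meets $P$.
Lemma~\ref{lem criterion} now yields
\begin{equation}\label{equ Theta}
  E\subseteq P\iff\theta(E)\subseteq\Theta(P).
\end{equation}
By the same lemma, $P_1\subseteq P_2$ in $L(Q)$ if and only if $P_2$ contains every annihilator contained in $P_1$, and likewise in $L(Q')$.
Hence $\Theta$ is the only map satisfying \eqref{equ Theta}.
It is a lattice isomorphism, whose inverse is constructed in the same way from $\theta^{-1}$.
Since $\widehat E$ is the smallest $P$ containing $E$, it follows that $\Theta$ is the unique lattice isomorphism with $\Theta(\widehat E)=\widehat{\theta(E)}$ for all $E$.

Write $Q=\prod_jc_jQ$ as in Lemma~\ref{lem product}, with central idempotents $c_j$.
A principal right ideal of a regular ring has a unique complement if and only if it is generated by a central idempotent.
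Thus $\Theta(c_jQ)=d_jQ'$ for orthogonal central idempotents $d_j$ with supremum $1$, and $Q'=\prod_jd_jQ'$ by \cite[Proposition 9.10]{Goo}.
By Theorem~\ref{thm vN}, the restriction of $\Theta$ to $L(c_jQ)$ is induced by a unique ring isomorphism $\Phi_j\colon c_jQ\to d_jQ'$.
Every $P\in L(Q)$ is the supremum of the right ideals $P\cap c_jQ$, so $\Phi=\prod_j\Phi_j$ induces $\Theta$.
Any ring isomorphism inducing $\Theta$ restricts to $\Phi_j$ on each $c_jQ$, and therefore equals $\Phi$.
\end{proof}

The ring $Q$ is one-sided, and its automorphisms need not preserve annihilators.
For example, if $\sA=B(\sH)$, then $Q$ consists of all linear maps on $\sH$, bounded or not.
To pass to the symmetric algebras of quotients, we need one more lemma.

\begin{lemma}\label{lem square-zero}
If $Q$ is a direct product of full matrix rings of sizes at least two, then every nonzero left ideal $N$ of $\sA$ contains a nonzero element with square zero.
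\end{lemma}

\begin{proof}
Suppose not.
By functional calculus, there are positive $e,h\in N$ with $he=h\ne0$.
The elements of $(1-e)\sA h\subseteq N$ have square zero, so they vanish.
Hence the closed ideal $J$ generated by $h$ satisfies $(1-e)J=0$.
Taking adjoints, we get $J=Je\subseteq N$.
By Lemma~\ref{lem nilpotent}, $J$ is commutative.
A commutative closed ideal is central in $\sA$, hence in $Q$.
There is an off-diagonal matrix unit $v$ in one of the factors of $Q$ with $vh\ne0$.
Choose $a\in\sA$ with $va\in\sA$ and $vha\ne0$.
Then $k=vah$ is a nonzero element of $J$, and $k^2=vkah=0$.
This is impossible in a commutative $C^*$-algebra.
\end{proof}

\begin{proposition}\label{prop symmetric}
The isomorphism $\Phi$ of Proposition~\ref{prop right} maps $Q^s(\sA)$ onto $Q^s(\sB)$.
\end{proposition}

\begin{proof}
Identify $Q$ with $Q'$ through $\Phi$, so that $\sA$ and $\sB$ are unital subrings of $Q$.
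By Lemma~\ref{lem criterion}, the right ideals $r_Q(T)$ with $T\subseteq\sA$ are the same as those with $T\subseteq\sB$.
A set $X\subseteq Q$ lies in a proper right ideal of this form exactly when $l_{\sA}(X)\neq0$.
Therefore
\begin{equation}\label{equ transfer}
  l_{\sA}(X)\ne0\iff l_{\sB}(X)\ne0\qquad(X\subseteq Q).
\end{equation}

\textbf{Step I.}
\emph{If $a,x,s\in\sA$ satisfy $as=0\ne axs$, then $a_1x\in a_1\sB$ for some nonzero $a_1\in\sA a$.}

Choose $y,z\in\sA$ with $z(axs)y=z\ne0$, and put
\begin{equation*}
  u=zax,\qquad v=za-zax,\qquad t=1+sy(a-ax).
\end{equation*}
Then $zat=za$ and $ut=zax+z(a-ax)=za$.
Hence $ut\neq0$ and $vt=0$.
Lemma~\ref{lem local}(ii) gives $e\in t\sA u$ with $l_{\sA}(1-e)\ne0$, and we have $ve=0$.
By \eqref{equ transfer}, there is a nonzero $u'\in\sB$ with $u'e=u'$.
By \eqref{equ dense}, there is $t'\in e\sB\cap\sB$ with $u't'\ne0$.
Lemma~\ref{lem local}(ii), now applied in $\sB$, gives $g\in t'\sB u'$ with $l_{\sB}(1-g)\ne0$.
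Note that $vg=0$ and $ge=g$.
By \eqref{equ transfer} again, there is a nonzero $w\in\sA$ with $w=wg$.
Then $w=we\in\sA u$, say $w=cu$.
For $a_1=cza$, we obtain
\begin{equation*}
  0\neq a_1x=cu=cug=c(u+v)g=a_1g.
\end{equation*}

\textbf{Step II.}
\emph{We have $\sA\subseteq Q^s(\sB)$ and $\sB\subseteq Q^s(\sA)$.}

Let $x\in\sA$, and let $N$ be a nonzero left ideal of $\sB$.
By Lemma~\ref{lem local}(ii), there is $e\in N$ with $l_{\sB}(1-e)\ne0$.
By \eqref{equ transfer} and Lemma~\ref{lem square-zero}, there is a nonzero $a\in l_{\sA}(1-e)$ with $a^2=0$.
Let $a^*$ be its adjoint in $\sA$.
Every nonzero $a_1=ca\in\sA a$ satisfies $a_1a=0$.
It also satisfies $a_1a^*a\ne0$, since $a$ and $aa^*a$ have the same left annihilator in $\sA$.
Step I, applied to $(a,a^*,a)$, gives a nonzero $a_1\in\sA a$ with $a_1a^*\in a_1\sB$.
For at least one $x'\in\{x,x+a^*\}$, we have $a_1x'a\ne0$.
Step I, applied to $(a_1,x',a)$, gives a nonzero $a_2\in\sA a_1$ with $a_2x'\in a_2\sB$.
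In either case, $a_2x=a_2g$ for some $g\in\sB$.
Thus $a_2\in l_{\sA}(\{1-e,x-g\})$.
By \eqref{equ transfer}, there is a nonzero $b\in\sB$ with $b=be\in N$ and $bx=bg\in\sB$.
This proves that $x\in Q^s(\sB)$.
Since Lemma~\ref{lem square-zero} applies to $\sB$ as well, the other inclusion follows by symmetry.

\textbf{Step III.}
\emph{We have $Q^s(\sA)=Q^s(\sB)$.}

Let $q\in Q^s(\sA)$ and $0\ne b\in\sB$.
Since $b,bq\in Q^s(\sA)$, there is $a\in\sA$ with $ab\ne0$ and $abq\in\sA$.
Since $a,ab,abq\in Q^s(\sB)$, there is $b_1\in\sB$ with $b_1ab\ne0$ and $b_1a,\,b_1abq\in\sB$.
So $b'=b_1ab$ is a nonzero element of $\sB b$ with $b'q\in\sB$.
Hence $q\in Q^s(\sB)$.
The reverse inclusion is proved in the same way.
\end{proof}

\begin{lemma}\label{lem star}
Let $\sA$ and $\sB$ be $C^*$-algebras, and let $\Phi\colon Q^s(\sA)\to Q^s(\sB)$ be a ring isomorphism preserving adjoints.
Then $\Phi$ is the direct sum of a *-isomorphism and a conjugate *-isomorphism, and $\|\Phi(a)\|\leqslant\|a\|$ for all $a\in\tA$.
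\end{lemma}

\begin{proof}
Let $c>\|a\|$ be rational, and write $c^2=a^*a+d^*d$ with $d\in\tA$.
Then $c^2=\Phi(a)^*\Phi(a)+\Phi(d)^*\Phi(d)$.
Hence $\|\Phi(a)b\|\leqslant c\|b\|$ whenever $b,\Phi(a)b,\Phi(d)b\in\tB$, which proves the inequality.
By continuity, $\Phi$ fixes the real scalars, so it is real-linear.
The element $\Phi(i1)$ is central and skew-adjoint with square $-1$.
Thus $z=\frac12(1-i\Phi(i1))$ is a central projection, $z\Phi$ is linear, and $(1-z)\Phi$ is conjugate-linear.
\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{thm main1}
Suppose $\sA$ and $\sB$ are $C^*$-algebras such that $\sA$ has no nonzero $2$-subhomogeneous ideal.
\begin{enumerate}
\item[(i)] The map $\Phi\mapsto\theta_\Phi$ is a bijection from the set of ring isomorphisms $Q^s(\sA)\to Q^s(\sB)$ onto the set of lattice isomorphisms $\sL(\sA)\to\sL(\sB)$.
\item[(ii)] A bijection $\varphi\colon\sA\to\sB$ is an ortho-isomorphism if and only if \eqref{equ main1} holds for a direct sum $\Phi\colon Q^s(\sA)\to Q^s(\sB)$ of a *-isomorphism and a conjugate *-isomorphism. This $\Phi$ is unique.
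\end{enumerate}
\end{theorem}

\begin{proof}
(i) Every nonzero ideal of $\tA$ meets $\sA$, so $\tA$ also satisfies the hypothesis.
By Lemma~\ref{lem induced}, we may assume that $\sA$ and $\sB$ are unital.
Given $\theta$, let $\Phi$ be as in Propositions~\ref{prop right} and~\ref{prop symmetric}.
For $E=r_{\sA}(T)$, Lemma~\ref{lem criterion} gives
\begin{equation*}
  \widehat{\theta(E)}=\Phi(r_Q(T))=r_{Q'}(\Phi(T)).
\end{equation*}
Intersecting with $\sB$, we obtain $\theta=\theta_\Phi$.
Suppose also that $\theta=\theta_\Psi$.
By (Q1), $\Psi$ extends to a ring isomorphism $Q\to Q'$.
The extension maps $\widehat E=r_Q(T)$ onto $r_{Q'}(\Psi(T))=\widehat{\theta(E)}$.
Hence $\Psi=\Phi$ by Proposition~\ref{prop right}.

(ii) Let $\varphi$ be an ortho-isomorphism, and write the lattice ortho-isomorphism of Lemma~\ref{lem theta} as $\theta_\Phi$.
Define a ring isomorphism $\Psi$ by $\Psi(q)=\Phi(q^*)^*$.
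For a right annihilator $X$ of $Q^s(\sA)$, with orthocomplements taken in the algebras of quotients, we have
\begin{equation*}
  \Psi(X)^\perp=r_{Q^s(\sB)}(\Phi(X^*))=\Phi(X^\perp)=\Phi(X)^\perp.
\end{equation*}
Here the last equality holds by Lemma~\ref{lem induced}.
Thus $\theta_\Psi=\theta_\Phi$, and $\Psi=\Phi$ by (i).
So $\Phi$ preserves adjoints, and Lemma~\ref{lem star} applies.

For any $\Phi$ that preserves adjoints, $\theta_\Phi$ is a lattice ortho-isomorphism, and \eqref{equ main1} says precisely that $\varphi(a)^\perp=\theta_\Phi(a^\perp)$ for all $a\in\sA$.
Both implications and the uniqueness now follow from Lemma~\ref{lem theta} and (i).
\end{proof}

\begin{remark}
Let $\sM$ and $\sN$ be von Neumann algebras, where $\sM$ has no summand of type $\mathrm I_1$ or $\mathrm I_2$.
The annihilators of $\sM$ are the right ideals generated by projections.
By Lemma~\ref{lem induced}, each projection of $Q^s(\sM)$ has the same right annihilator as some projection of $\sM$, and hence equals it.
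The same is true for $\sN$.
So the map $\Phi$ in (ii) matches the projections of $\sM$ with those of $\sN$, and Lemma~\ref{lem star} gives $\Phi(\sM)=\sN$.
This recovers Dye's theorem for such algebras.
\end{remark}

\section{Ortho-isomorphisms of separable \texorpdfstring{$C^*$}{C*}-algebras}\label{sec separable}

Theorem~\ref{thm main1} places $\sA$ and $\sB$ in a common algebra of quotients.
Each element of $\sA$ then multiplies some essential right ideal of $\sB$ into $\sB$.
However, this right ideal depends on the element, and a countable intersection of essential right ideals can be zero.
We overcome this difficulty by showing that a single generic element controls all the others.

\subsection{Essential hereditary subalgebras}
In a linear space of matrices, every member maps the kernel of a member of maximal rank into the range of the latter; compare \cite{Fla}.
The following is an infinite-dimensional version of this classical fact.

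\begin{lemma}\label{lem generic}
Let $X$ be a real Banach space, $\sH$ a separable Hilbert space, and $\delta\colon X\to B(\sH)$ a bounded real-linear map.
Then there is $x_0\in X$ such that
\begin{equation*}
  \langle\delta(x)\xi,\eta\rangle=0\qquad(x\in X,\ \xi\in\ker\delta(x_0),\ \eta\in\ker\delta(x_0)^*).
\end{equation*}
\end{lemma}

\begin{proof}
Let $N(x)$ be the projection onto $\ker\delta(x)$.
For each $\xi\in\sH$, the function
\begin{equation*}
  x\mapsto\langle N(x)\xi,\xi\rangle=\inf_n\bigl\langle(1+n\delta(x)^*\delta(x))^{-1}\xi,\xi\bigr\rangle
\end{equation*}
is upper semicontinuous, so its points of continuity form a residual set.
By Baire's theorem, there is a common point of continuity $x_0$ for all $\xi$ in a countable dense set.
Then $N$ is continuous at $x_0$ for the weak-operator topology.
Let $x,\xi,\eta$ be as in the statement, and put $\xi_t=N(x_0+tx)\xi$.
We have
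\begin{equation*}
  0=\langle\delta(x_0+tx)\xi_t,\eta\rangle=t\langle\delta(x)\xi_t,\eta\rangle.
\end{equation*}
Since $\xi_t\to\xi$ weakly as $t\to0$, the conclusion follows.
\end{proof}

\begin{proposition}\label{prop uniform}
Let $\sB$ be a separable $C^*$-algebra, $X$ a separable real Banach space, and $\rho\colon X\to Q^s_b(\sB)$ a bounded real-linear map.
Then $\sB$ has an essential hereditary subalgebra $\sE$ with $\sE\rho(X)\sE\subseteq\sE$.
\end{proposition}

\begin{proof}
Let $\sD$ be the separable $C^*$-algebra generated by $\tB$ and $\rho(X)$ in the completion of $Q^s_b(\sB)$.
We first realize $\tB$ as the kernel of a derivation on $\sD$, by a standard argument.
Choose countably many bounded functionals $f_n$ on $\sD$ with common kernel $\tB$.
Write $f_n=\langle\pi_n(\cdot)\xi_n,\eta_n\rangle$, where $\pi_n$ is a unital representation on a separable Hilbert space.
The projection $p_n$ onto $\overline{\pi_n(\tB)\xi_n}$ commutes with $\pi_n(\tB)$, fixes $\xi_n$, and annihilates $\eta_n$.
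Hence $f_n(d)=\langle[\pi_n(d),p_n]\xi_n,\eta_n\rangle$ for $d\in\sD$.
Put $\pi=\bigoplus_n\pi_n$ and $\Delta(d)=[\pi(d),\bigoplus_np_n]$.
Then
\begin{equation*}
  \ker\Delta=\tB\quad\text{and}\quad\Delta(bdc)=\pi(b)\Delta(d)\pi(c)\qquad(b,c\in\tB,\ d\in\sD).
\end{equation*}

Apply Lemma~\ref{lem generic} to $\delta=\Delta\circ\rho$, and let $q=\rho(x_0)$.
The right ideal
\begin{equation*}
  J=\{b\in\sB\colon qb\in\tB\text{ and }q^*b\in\tB\}
\end{equation*}
of $\sB$ is essential by \eqref{equ dense}, and it is closed because $q$ is bounded.
Let $\sE=J\cap J^*$.
For $b,c\in\sE$, we have
\begin{equation*}
  \delta(x_0)\pi(c)=\Delta(qc)=0\quad\text{and}\quad\pi(b)\delta(x_0)=\Delta(bq)=0.
\end{equation*}
By the choice of $x_0$, it follows that $\Delta(b\rho(x)c)=\pi(b)\delta(x)\pi(c)=0$ for all $x\in X$.
Thus $\sE\rho(X)\sE\subseteq\tB$.
Every element of $\sE$ is a product of two elements of $\sE$, and $\sE\tB\sE\subseteq\sE$.
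Hence $\sE\rho(X)\sE\subseteq\sE$.
\end{proof}

\begin{lemma}\label{lem common}
Suppose $Q^s(\sA)$ and $Q^s(\sB)$ are identified with one ring $S$ by a ring isomorphism.
Let $\sF\subseteq\sA$ and $\sE\subseteq\sB$ be essential hereditary subalgebras.
Then every nonzero right ideal of $S$ contains a nonzero $u\in\sF_+$ such that $eu=fu=u$ for some $e\in\sE_+$ and $f\in\sF_+$.
The same holds for left ideals, with $ue=uf=u$.
\end{lemma}

\begin{proof}
A nonzero right ideal of $S$ meets $\sB$, and hence meets $\sE$.
So it contains some $h\in\sE_+$ of norm one.
It also contains $k=(h-\frac12)_+$, and $ek=k$ for a suitable positive function $e\in\sE$ of $h$.
The same argument, applied to $\sF$ and the right ideal $kS$, produces $u\in kS$ and $f$.
The proof for left ideals is symmetric.
\end{proof}

\begin{theorem}\label{thm main2}
Suppose $\sA$ and $\sB$ are separable $C^*$-algebras such that $\sA$ has no nonzero $2$-subhomogeneous ideal.
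A bijection $\varphi\colon\sA\to\sB$ is an ortho-isomorphism if and only if \eqref{equ main2} holds for some essential hereditary subalgebras $\sA_0\subseteq\sA$, $\sB_0\subseteq\sB$ and some direct sum $\Phi\colon\sA_0\to\sB_0$ of a *-isomorphism and a conjugate *-isomorphism.
Every such triple $(\sA_0,\sB_0,\Phi)$ arises from an ortho-isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem restriction}, each triple $(\sA_0,\sB_0,\Phi)$ determines a lattice ortho-isomorphism $\theta$ with $\theta(E)\cap\sB_0=\Phi(E\cap\sA_0)$.
Condition \eqref{equ main2} means that $\theta(a^\perp)=\varphi(a)^\perp$ for all $a\in\sA$.
So Lemma~\ref{lem theta} gives the sufficiency and the last assertion.

Now let $\varphi$ be an ortho-isomorphism, and let $\Phi\colon Q^s(\sA)\to Q^s(\sB)$ be given by Theorem~\ref{thm main1}(ii).
We use $\Phi$ to identify these algebras with one real *-algebra $S$.
By Lemma~\ref{lem star}, the inclusions $\tA\subseteq Q^s_b(\sB)$ and $\tB\subseteq Q^s_b(\sA)$ are contractive.
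Proposition~\ref{prop uniform} provides essential hereditary subalgebras $\sE\subseteq\sB$ and $\sF\subseteq\sA$ with
\begin{equation*}
  \sE\tA\sE\subseteq\sE\quad\text{and}\quad\sF\tB\sF\subseteq\sF.
\end{equation*}
Put $\sD=\sE\cap\sF$.
This is a real *-subalgebra of $S$ with $\sD\tA\sD\subseteq\sD$.
It is closed in $\sA$, because $\sA\subseteq Q^s_b(\sB)$ is contractive and $\sE$ is complete.
If $i$ denotes the imaginary unit of $\tA$, then
\begin{equation*}
  id=\lim_n\,(dd^*)^{1/n}\,i\,d\in\sD\qquad(d\in\sD).
\end{equation*}
Thus $\sD$ is a hereditary $C^*$-subalgebra of $\sA$.

The element $u$ in Lemma~\ref{lem common} is self-adjoint in $S$, so $u=eue\in\sE$ and hence $u\in\sD$.
Therefore $\sD$ meets every nonzero right ideal of $S$.
In particular, it meets every nonzero annihilator $r_{\sA}(T)=r_S(T)\cap\sA$.
By Lemma~\ref{lem local}(iii), $\sD$ is essential in $\sA$.
By symmetry, $\sD$ is also an essential hereditary subalgebra of $\sB$.

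Undoing the identification, we see that $\Phi$ maps an essential hereditary subalgebra $\sA_0$ of $\sA$ onto an essential hereditary subalgebra $\sB_0$ of $\sB$.
Since $\sD$ is invariant under both imaginary units, it is invariant under the central projection $z$ in the proof of Lemma~\ref{lem star}.
So $\Phi|\sA_0$ is again the direct sum of a *-isomorphism and a conjugate *-isomorphism.
Taking $b=\Phi(x)$ in \eqref{equ main1}, we obtain \eqref{equ main2}.
\end{proof}

Brown's theorem \cite{Bro} says that a separable simple $C^*$-algebra is stably isomorphic to each of its nonzero hereditary subalgebras.
This gives the following consequence, in which $\mathcal K$ denotes the compact operators on $\ell^2$.

\begin{corollary}
If two separable simple $C^*$-algebras $\sA$ and $\sB$ are ortho-isomorphic, then $\sA\otimes\mathcal K$ and $\sB\otimes\mathcal K$ are *-isomorphic or conjugate *-isomorphic.
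\end{corollary}

\begin{proof}
This is trivial if both algebras are finite-dimensional.
Otherwise, Theorem~\ref{thm main2} applies to the ortho-isomorphism or to its inverse.
Hereditary subalgebras of simple algebras are simple, so one summand of $\Phi$ vanishes, and Brown's theorem finishes the argument.
\end{proof}

\subsection{Annihilator lattices of simple algebras}
In this subsection, we treat lattice isomorphisms that need not respect orthogonality.
We use the fact that an infinite-dimensional $C^*$-algebra contains an infinite sequence of mutually orthogonal nonzero positive elements.

\begin{lemma}\label{lem bounded}
If $\sB$ is separable, simple, and unital, then $Q^s(\sB)=Q^s_b(\sB)$.
\end{lemma}

\begin{proof}
Suppose $q\in Q^s(\sB)$ and $\|q\|=\infty$.
Then $q$ is unbounded on the essential right ideal $J=\{d\in\sB\colon qd,\,q^*qd\in\sB\}$.
So we can choose $d_n\in J$ inductively such that $w_n=qd_n$ has norm one and
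\begin{equation*}
  5^n\|d_n\|\Bigl(1+\sum_{m<n}\|q^*w_m\|\Bigr)\leqslant\frac1n.
\end{equation*}
Let $(c_n)$ be a sequence in the unit sphere of $\sB$ that has every point of the sphere as a cluster point.
Kadison's transitivity theorem, applied in a faithful irreducible representation, gives contractions $y_n\in\sB$ with $\|w_n^*w_ny_nc_n\|\geqslant\frac12$.
Put $x=\sum_{m\geqslant1}5^{-m}w_my_m$, and choose $c\in\sB$ of norm one with $q^*xc\in\sB$.
Since $w_n^*=d_n^*q^*$, we have $5^n\|w_n^*xc\|\leqslant\|q^*xc\|/n$.
On the other hand, splitting the series into the terms with $m=n$, $m<n$, and $m>n$ gives
\begin{equation*}
  5^n\|w_n^*xc\|\geqslant\Bigl(\frac12-\|c-c_n\|\Bigr)-\frac1n-\frac14.
\end{equation*}
These estimates contradict each other along a subsequence with $c_n\to c$.
\end{proof}

The next lemma is proved by a familiar automatic continuity argument.

\begin{lemma}\label{lem continuous}
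Let $\sA$ and $\sB$ be infinite-dimensional separable simple unital $C^*$-algebras, and let $\Phi\colon Q^s(\sA)\to Q^s(\sB)$ be a ring isomorphism.
Then $\Phi|\sA$ is a bounded real-linear map into $Q^s_b(\sB)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem bounded}, all values of $\Phi$ have finite norm.
Choose mutually orthogonal $e_n\in\sA_+$ and nonzero $h_n\in\sA_+$ with $e_nh_n=h_n$.
Suppose $\Phi$ is unbounded on the unit ball of every $h_n\sA h_n$.
Since $\Phi$ is $\mathbb Q$-linear, there are $x_n\in h_n\sA h_n$ with $\|x_n\|\leqslant2^{-n}$ and $\|\Phi(x_n)\|>n\|\Phi(e_n)\|$.
For $x=\sum_nx_n$ we have $x_n=e_nx$, so $\|\Phi(x)\|>n$ for all $n$, which is absurd.
Hence $\Phi$ is bounded on the unit ball of $h\sA h$ for some $h\ne0$.
Write $1=\sum_ja_jhb_j$ as a finite sum.
The identity
\begin{equation*}
  x=\sum_{j,k}a_j(hb_jxa_kh)b_k
\end{equation*}
shows that $\Phi$ is bounded on the unit ball of $\sA$.
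Being additive, $\Phi|\sA$ is continuous and real-linear.
\end{proof}

\begin{proposition}\label{prop lattice-simple}
Let $\sA$ and $\sB$ be separable simple unital $C^*$-algebras with isomorphic annihilator lattices.
Then they have essential hereditary subalgebras that are *-isomorphic or conjugate *-isomorphic.
\end{proposition}

\begin{proof}
The lattice $\sL(M_n)$ has length $n$, and the annihilator lattice of an infinite-dimensional algebra has infinite chains.
So we may assume that both algebras are infinite-dimensional.
By Theorem~\ref{thm main1}(i) and Lemma~\ref{lem continuous}, we identify $Q^s(\sA)$ and $Q^s(\sB)$ with one real algebra $S$; the two involutions may differ.
Lemma~\ref{lem continuous} and Proposition~\ref{prop uniform} give essential hereditary subalgebras $\sE\subseteq\sB$ and $\sF\subseteq\sA$ with
\begin{equation}\label{equ EF}
  \sE\sA\sE\subseteq\sB\quad\text{and}\quad\sF\sB\sF\subseteq\sA.
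\end{equation}

\textbf{Step I.}
\emph{$\sA$ is *-isomorphic or conjugate *-isomorphic to a corner $\sC$ of some $M_n(\sB)$.}

By Lemma~\ref{lem common}, there is a nonzero $u\in\sA$ with $e_1u=f_1u=u$, where $e_1\in\sE$ and $f_1\in\sF$.
Choose $y,z\in\sA$ with $zuy=z\ne0$.
The same lemma gives a nonzero $v\in\sA\cap Sz$ with $ve_2=vf_2=v$, where $e_2\in\sE$ and $f_2\in\sF$.
Since $vuy=v$, we have $vu\ne0$.
So $1=\sum_{j=1}^na_jvub_j$ for some $a_j,b_j\in\sA$.
Let $U$ be the row $(a_jv)_j$ and $V$ the column $(ub_j)_j$.
Then $UV=1$, the matrix $P=VU\in M_n(\sA)$ is idempotent, and $a\mapsto VaU$ is an isomorphism from $\sA$ onto $PM_n(\sA)P$.

Every $x\in PM_n(S)P$ satisfies $x=e_1xe_2=f_1xf_2$.
By \eqref{equ EF}, such an $x$ lies in $M_n(\sA)$ if and only if it lies in $M_n(\sB)$.
Hence $P\in M_n(\sB)$ and $PM_n(\sA)P=PM_n(\sB)P$.
Let $p\in M_n(\sB)$ be the projection with $p\sB^n=P\sB^n$, and put $\sC=pM_n(\sB)p$.
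As $p$ is similar to $P$, we obtain a real algebra isomorphism $\sA\to\sC$.
It maps $i$ to $\pm i$, since $\sC$ has trivial center, so it is linear or conjugate-linear.
By Gardner's theorem \cite{Gar}, $C^*$-algebras that are isomorphic as complex algebras are *-isomorphic.
We apply this to $\sA$ and either $\sC$ or its complex conjugate.

\textbf{Step II.}
\emph{$\sB$ and $\sC$ have *-isomorphic essential hereditary subalgebras.}

From now on, we use only the involution and the norm of $S=Q^s_b(\sB)$.
The right ideal $J=\{b\in\sB\colon Vb\in\sB^n\}$ is closed and essential.
Write $J=\overline{h\sB}$ with $h\geqslant0$, and put $\xi=Vh\in p\sB^n$.
Since $h=U\xi$, we have
\begin{equation*}
  \xi^*\xi\leqslant\|V\|^2h^2\quad\text{and}\quad h^2\leqslant\|U\|^2\xi^*\xi.
\end{equation*}
So the hereditary subalgebra of $\sB$ generated by $\xi^*\xi$ is $J\cap J^*$, which is essential.
By polar decomposition, it is *-isomorphic to the hereditary subalgebra $\sC_0=\overline{\xi\sB\xi^*}$ of $\sC$ generated by $\xi\xi^*$.

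It remains to show that $\sC_0$ is essential.
Let $0\ne d\in\sC$.
Applying \eqref{equ dense} to a nonzero column of $d$, we find a nonzero $\eta\in d\sB^n$ with $U\eta\in\sB$.
Since $VU\eta=\eta$, we have $U\eta\in J$ and $\eta\in VJ\subseteq\overline{\xi\sB}$.
Hence $\eta\eta^*$ is a nonzero element of $\sC_0\cap d\sC$.
\end{proof}

\subsection{Classification of simple algebras}
A dense open subset of $[0,1]$ can have small measure.
In a simple algebra, by contrast, Lemma~\ref{lem generic} forces an essential hereditary subalgebra to have full measure for every trace.

\begin{lemma}\label{lem trace}
Let $\sA_0$ be an essential hereditary subalgebra of a separable simple unital $C^*$-algebra $\sA$.
Then $\|\tau|\sA_0\|=1$ for every tracial state $\tau$ of $\sA$.
\end{lemma}

\begin{proof}
If $\sA$ is finite-dimensional, then $\sA_0=\sA$; so assume it is not.
Let $k$ be a strictly positive contraction in $\sA_0$, so that $\|\tau|\sA_0\|=\lim_m\tau(k^{1/m})$.
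By Choquet's theorem and monotone convergence, we may assume that $\tau$ is extreme.
Represent $\sA$ faithfully on the separable GNS space of $\tau$.
Then $\sM=\sA''$ is a finite factor.
Let $p\in\sM$ be the support of $k$, and suppose $p\ne1$.
Among infinitely many orthogonal nonzero positive elements of $\sA$, we can find one, say $h$, whose support $s$ satisfies $\tau(s)<\tau(1-p)$.

Apply Lemma~\ref{lem generic} to $X=\overline{\sA h}$ and $\delta(x)=(1-p)x$.
The range projection of $\delta(x_0)=(1-p)x_0s$ lies below $1-p$ and has trace at most $\tau(s)$.
So $q\delta(x_0)=0$ for some nonzero projection $q\leqslant1-p$ in $\sM$.
There is also $a\in\sA$ with $x_0a\in\sA_0$ and $Xa\ne0$.
Indeed, we take $a=1$ if $x_0=0$, and otherwise use the fact that $x_0\sA$ meets $\sA_0$.
Then $\delta(x_0)a=0$, and the choice of $x_0$ gives $qXa=0$.
Since $Xa$ is a left ideal of $\sA$, it follows that $q\sM b=0$ for any nonzero $b\in Xa$.
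This is impossible in a factor.
\end{proof}

For $a\in M_n(\sA)_+$ and a tracial state $\tau$, put $d_\tau(a)=\lim_m(\Tr\otimes\tau)(a^{1/m})$.
\emph{Strict comparison} means that $a$ is Cuntz subequivalent to $c$ whenever $d_\tau(a)<d_\tau(c)$ for all tracial states $\tau$.

\begin{theorem}\label{thm main3}
For separable simple unital $C^*$-algebras $\sA$ and $\sB$, conditions {\rm(a)}, {\rm(b)}, and {\rm(c)} of Theorem~\ref{main3} are equivalent and imply {\rm(d)}.
If $\sA$ is purely infinite, or has stable rank one and strict comparison, then {\rm(d)} implies the other three conditions.
\end{theorem}

\begin{proof}
Lemma~\ref{lem theta} gives (a)$\Rightarrow$(b), and Proposition~\ref{prop lattice-simple} gives (b)$\Rightarrow$(c).
The implication (c)$\Rightarrow$(a) follows from Lemmas~\ref{lem restriction} and~\ref{lem theta}.

Assume (c).
After replacing $\sB$ by its complex conjugate if necessary, we may suppose that $\sA$ and $\sB$ share an essential hereditary subalgebra $\sD$.
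Take a nonzero $k\in\sD_+$.
Since $\sB$ is simple and unital, there are $v_1,\dots,v_n\in k\sB$ with $\sum_jv_j^*v_j=1$.
Put $\rho(b)=(v_jbv_l^*)_{j,l}$ and $p=\rho(1)\in M_n(\sD)$.
Then $\rho$ is a *-isomorphism from $\sB$ onto
\begin{equation*}
  pM_n(\sB)p=pM_n(\sD)p=pM_n(\sA)p.
\end{equation*}
Let $\tau$ be a tracial state of $\sA$, and consider the bounded trace $\sigma=(\Tr\otimes\tau)\circ\rho$ on $\sB$.
For $d\in\sD_+$, we have $v_jd^{1/2}\in\sD$ and hence
\begin{equation*}
  \sigma(d)=\sum_j\tau(d^{1/2}v_j^*v_jd^{1/2})=\tau(d).
\end{equation*}
Applying Lemma~\ref{lem trace} in both algebras, we get
\begin{equation*}
  (\Tr\otimes\tau)(p)=\sigma(1)=\|\sigma|\sD\|=\|\tau|\sD\|=1.
\end{equation*}
This proves (d).

Finally, assume (d) and put $\sC=pM_n(\sA)p$.
It suffices to verify (c) for $\sA$ and $\sC$.
If $\sA$ is finite-dimensional, then $\sC\cong\sA$.
Otherwise, $\sA$ has no minimal right ideal, so any maximal right ideal $J$ is essential, as observed in \cite{AM}.
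The essential hereditary subalgebra $\sA_0=J\cap J^*$ is nonunital, since $e\sA$ does not meet $(1-e)\sA$ for a projection $e$.
Choose $\sC_0\subseteq\sC$ in the same way, and regard $\sA_0$ and $\sC_0$ as hereditary subalgebras of $M_n(\sA)$.

\textbf{Case I.} $\sA$ is purely infinite.

A nonunital separable purely infinite simple $C^*$-algebra is stable by Zhang's theorem \cite{Zha}.
Hence $\sA_0\cong\sA\otimes\mathcal K\cong\sC_0$ by Brown's theorem.

\textbf{Case II.} $\sA$ has stable rank one and strict comparison.

Let $a\in\sA_0$ and $c\in\sC_0$ be strictly positive.
By (d), each $\Tr\otimes\tau$ restricts to a tracial state of $\sC$.
So $d_\tau(a)=d_\tau(c)=1$ by Lemma~\ref{lem trace}.
Since $\sA_0$ is nonunital, $0$ is an accumulation point of the spectrum of $a$.
As $\tau$ is faithful, it follows that $d_\tau((a-\varepsilon)_+)<d_\tau(c)$ for all $\varepsilon>0$ and all $\tau$.
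Thus $a$ is Cuntz subequivalent to $c$, and by symmetry they are Cuntz equivalent.
In stable rank one, Cuntz equivalent positive elements generate isomorphic Hilbert modules \cite[Theorem 3]{CEI}.
The algebras of compact operators on these modules are $\sA_0$ and $\sC_0$, which are therefore *-isomorphic.
\end{proof}

A UHF algebra is conjugate *-isomorphic to itself, and projections in its matrix algebras are equivalent whenever they have the same trace.
Hence condition (d) yields the following.

\begin{corollary}
Two UHF algebras are ortho-isomorphic if and only if their annihilator lattices are isomorphic, if and only if they are *-isomorphic.
\end{corollary}

Call a $C^*$-algebra \emph{classifiable} if it is separable, simple, nuclear, $\mathcal Z$-stable, and satisfies the universal coefficient theorem.
The classification theorem (see \cite{CGSTW} and the references there) says that a unital classifiable algebra $\sA$ is determined by $K_0(\sA)$, the class $[1]\in K_0(\sA)$, $K_1(\sA)$, the simplex $T(\sA)$ of tracial states, and the pairing of $K_0(\sA)$ with $T(\sA)$.

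\begin{corollary}\label{cor classifiable}
Two unital classifiable $C^*$-algebras $\sA$ and $\sB$ are ortho-isomorphic if and only if there are group isomorphisms $K_j(\sA)\to K_j(\sB)$ for $j=0,1$ and an affine homeomorphism $T(\sB)\to T(\sA)$ that are compatible with the pairings.
The classes of the units are not required to correspond.
\end{corollary}

\begin{proof}
If $p$ is as in (d), then the Morita equivalence between $\sA$ and $pM_n(\sA)p$ identifies their $K$-groups, their tracial states, and the pairings.
Conjugate *-isomorphic algebras also have isomorphic data of this kind.
This proves necessity.

Conversely, let $g\in K_0(\sA)$ correspond to $[1_{\sB}]$.
Every tracial state of $\sA$ takes the value $1$ at $g$.
By \cite{Ror}, $\sA$ is either purely infinite or has stable rank one and strict comparison.
Thus $g=[p]$ for a nonzero projection $p$ in some $M_n(\sA)$, by \cite{Cun} in the first case and by strict comparison in the second.
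The classification theorem gives $\sB\cong pM_n(\sA)p$, and Theorem~\ref{thm main3} applies.
\end{proof}

We end by showing that the passage to hereditary subalgebras cannot be avoided.

\begin{example}\label{eg exotic}
The algebras $\mathcal O_3$ and $M_2(\mathcal O_3)$ are ortho-isomorphic by Theorem~\ref{thm main3}.
They are not isomorphic even as rings, since the class of the unit in $K_0=\mathbb Z/2\mathbb Z$ is nonzero for the first and zero for the second \cite{Cun}.

Next, let $\sA$ be any infinite-dimensional separable simple unital $C^*$-algebra, for instance a UHF algebra.
Let $J$ be a maximal right ideal and $\sA_0=J\cap J^*$.
As noted in \cite{AM}, the multiplier algebra $M(\sA_0)$ is nonseparable, and its action on $J$ embeds it in $Q^s_b(\sA)$.
Take a self-adjoint $h\in M(\sA_0)\setminus\sA$, and suppose that $e^{ith}$ normalizes $\sA$ for every real $t$.
Then $[h,\cdot\,]$ is a derivation of $\sA$, which is inner by Sakai's theorem \cite{Sak}.
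So $h-k$ commutes with $\sA$ for some $k\in\sA$.
It follows that $\{a\in\sA\colon(h-k)a\in\sA\}$ is a nonzero two-sided ideal, and we reach the contradiction $h\in\sA$.
Hence $u\sA u^*\ne\sA$ for some unitary $u\in Q^s(\sA)$.
By Lemmas~\ref{lem induced} and~\ref{lem theta}, the map $q\mapsto uqu^*$ implements an ortho-isomorphism of $\sA$ onto itself.
By the uniqueness in Theorem~\ref{thm main1}, no *-automorphism or conjugate *-automorphism of $\sA$ implements it.
\end{example}

\end{document}
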